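\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[The uniform bound for strongly $F$-regular surfaces]{A short proof of the uniform bound for strongly $F$-regular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cascini, Gongyo and Schwede proved that a Kawamata log terminal surface pair is strongly $F$-regular once the characteristic exceeds a bound determined by its coefficients. We give a short, self-contained proof which takes place on a single log resolution.
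\end{abstract}

\maketitle

\section{Introduction}

Two classes of mild singularities appear in birational geometry in positive characteristic: Kawamata log terminal (klt) pairs, defined by discrepancies, and strongly $F$-regular pairs, defined by splittings of Frobenius. Strongly $F$-regular log pairs are klt \cite{HW02}, and a complex klt pair has strongly $F$-regular reduction modulo all large primes \cite{Tak04}. In the second statement, the meaning of ``large'' depends on the pair.

For surfaces it depends only on the coefficients of the boundary. This is the main theorem of Cascini, Gongyo and Schwede, and our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{CGS16}}]\label{t_main}
For every finite set $I\subseteq(0,1)\cap\QQ$ there is a constant $p_0$ with the following property. Let $(X,B)$ be a klt surface pair over an algebraically closed field of characteristic $p>p_0$, where $B$ has coefficients in $\Gamma=D(I)$ (see Definition \ref{d_coeff}). Then $(X,B)$ is strongly $F$-regular.
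\end{theorem}

The proof is effective, and applies to any set $\Gamma\subseteq[0,1]\cap\QQ$ with no accumulation point other than $1$. For $I=\emptyset$ it gives $p_0=5$ (Remark \ref{r_five}), the optimal value known from \cite{Har98,ST20}.

As in the work of Hara \cite{Har98}, Hacon and Xu \cite{HX15}, and \cite{CGS16}, we lift a Frobenius splitting from one exceptional curve. In \cite{CGS16}, this curve is a Koll\'ar component, found by tie breaking and extracted by the minimal model program. It lies on a singular surface, so one needs Shokurov's formula for the different, usually derived from the classification of plt surface germs, and Das's comparison of the different with the $F$-different \cite{Das15}. The splitting on the curve is obtained by passing to a cone and using $F$-adjunction and the Hara--Monsky bound on $F$-pure thresholds \cite{Har06,Mon06}. Sato and Takagi \cite{ST20} follow the same route over $F$-finite fields. For $B=0$ there are proofs on the minimal resolution, which rely on the list of klt dual graphs; see \cite{Har98}, \cite[\S4]{PST14} and \cite{KS26}.

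We use none of these results. We stay on an arbitrary log resolution, and select the curve by taking the minimum of finitely many ratios. The surface is smooth, so restricting a splitting to the curve is a computation in two coordinates. One vanishing lemma both determines the coefficients of the boundary on the curve and lifts the splitting. On the curve itself, a Wronskian handles all boundaries at once. Apart from basic facts on curves, we quote only resolution of surface singularities, negative definiteness of exceptional curves, the theorem on formal functions, and duality for Frobenius.

Section \ref{s_prelim} recalls this background and proves the vanishing lemma. Section \ref{s_line} treats the projective line, and Section \ref{s_surface} deduces Theorem \ref{t_main}. We do not discuss the application to flips given in \cite{CGS16}.

\section{Preliminary results}\label{s_prelim}

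The ground field $k$ is algebraically closed of characteristic $p>0$, and $q$ always stands for $p^e$ with $e\ge1$. Our terminology for pairs is that of \cite{KM98}, with effective boundaries. A \emph{divisor} has integer coefficients.

\begin{definition}[Coefficient sets]\label{d_coeff}
For $I\subseteq[0,1]$, let $D(I)$ be the set of numbers $(m-1+s)/m$, where $m$ is a positive integer and $s\le 1$ is a finite, possibly empty, sum of elements of $I$, with repetitions allowed. We call $I$ \emph{sparse} if $I\cap[0,t]$ is finite for every $t<1$.
\end{definition}

If $I$ is sparse, then so is $D(I)$. Indeed, $(m-1+s)/m\le t<1$ forces $m\le 1/(1-t)$ and $s\le t$, and then $s$ is a sum of boundedly many nonzero elements of the finite set $I\cap[0,t]$.

\subsection{Frobenius splittings}\label{ss_frob}

\begin{definition}[Strong $F$-regularity]\label{d_sfr}
A pair $(X,B)$ with $X$ affine is \emph{strongly $F$-regular} if for each divisor $G\ge0$ there are $q=p^e$ and an $\cO_X$-linear map
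\[
\phi\colon F^e_*\cO_X(\lceil (q-1)B\rceil+G)\to\cO_X
\]
with $\phi(1)=1$. In general, one requires this on an affine cover.
\end{definition}

It is enough to find, for each $G$ and each closed point $z$, such a map near $z$ with $\phi(1)$ a unit at $z$. Indeed, after rescaling, a local splitting for $e$ can be iterated to give one for any multiple of $e$. By quasi-compactness, there is then a single $e$ for which evaluation at $1$ is locally surjective, hence surjective.

We use duality for Frobenius in the following form (see \cite[\S1.3]{BK05} for $e=1$; the general case follows by iteration). Let $V$ be a normal variety. A rational section $\sigma$ of $\omega_V^{1-q}$ determines a map $\phi_\sigma\colon F^e_*k(V)\to k(V)$, independent of the birational model $V$. If $\sigma\in H^0(V,(1-q)K_V-M)$ for a divisor $M$, then $\phi_\sigma$ sends $F^e_*\cO_V(M)$ to $\cO_V$. If $t_1,\dots,t_d$ are coordinates at a smooth point, the monomials $t^\alpha$ with $0\le\alpha_i<q$ are a basis of the local ring over its subring of $q$-th powers, and
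\begin{equation}\label{e_trace}
\sigma=\Big(\sum_\alpha h_\alpha^q\,t^\alpha\Big)(dt_1\wedge\dots\wedge dt_d)^{1-q}
\quad\Longrightarrow\quad
\phi_\sigma(1)=h_{(q-1,\dots,q-1)}.
\end{equation}

\subsection{Negativity and vanishing}

Let $\pi\colon Y\to X$ be a proper birational morphism from a smooth surface to a normal affine surface. The intersection form on the exceptional curves is negative definite \cite{Mum61}, \cite[Theorem 10.1]{Kol13}. We need two classical consequences, and include their usual proofs. For the second, compare \cite{Gir82,Sak84} and \cite[Theorem 10.4]{Kol13}. We write $M=M^+-M^-$ for the decomposition of a $\QQ$-divisor into positive and negative parts.

\begin{lemma}\label{l_neg}
Let $M$ be a $\QQ$-divisor on $Y$. If every component $C$ of $M^-$ is exceptional and satisfies $M\cdot C\le0$, then $M\ge0$.
\end{lemma}

\begin{proof}
We have $0\ge M\cdot M^-\ge-(M^-)^2$, so $M^-=0$.
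\end{proof}

\begin{lemma}\label{l_van}
Let $N$ be a $\pi$-nef $\QQ$-divisor on $Y$. Then $H^1(Y,K_Y+\lceil N\rceil)=0$. Hence, for any exceptional curve $E$, every section of $\cO_E(K_Y+E+\lceil N\rceil)$ extends to $Y$.
\end{lemma}

\begin{proof}
Put $L=K_Y+\lceil N\rceil$ and $W=\lceil N\rceil-N$. By the theorem on formal functions, it suffices to show that $H^1(\cO_Z(L))=0$ for each exceptional divisor $Z>0$. The coefficients of $W$ lie in $[0,1)$, so $(Z-W)^+$ has the same support as $Z$. Since $(Z-W)\cdot(Z-W)^+<0$, some component $C$ of $Z$ has $(Z-W)\cdot C<0$. Then $(L-Z+C)\cdot C>(K_Y+C)\cdot C$, so the first term of
\[
0\to\cO_C(L-Z+C)\to\cO_Z(L)\to\cO_{Z-C}(L)\to0
\]
has no $H^1$. We conclude by induction on $Z$.
\end{proof}

\section{Uniform bounds on the projective line}\label{s_line}

For a divisor $M\ge0$ on $\PP^1$, let $f_M\in k[x,y]$ be a form with divisor $M$. Suppose that $f_M\notin(x^q,y^q)$. Multiplying by a monomial and a constant, we obtain a form $h$ of degree $2q-2$ in which $(xy)^{q-1}$ has coefficient $1$. By \eqref{e_trace}, the section $\tau=h(t,1)(dt)^{1-q}$ satisfies
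\begin{equation}\label{e_tau}
\tau\in H^0(\PP^1,(1-q)K_{\PP^1}-M)\qquad\text{and}\qquad\phi_\tau(1)=1.
\end{equation}

So we study the forms which do lie in $(x^q,y^q)$. The next lemma is a version of Monsky's argument with Mason's theorem \cite{Mon06}. The minimal forms in its proof correspond to the critical points of Hern\'andez and Teixeira \cite{HT17}; see also \cite[\S4]{Svo26}, where they are characterised by the coprimality of $u$ and $v$.

\begin{lemma}\label{l_wronskian}
Let $M\ge0$ be a divisor on $\PP^1$ with coefficients less than $q$, such that $f_M\in(x^q,y^q)$. Then there are a power $r\ge p$ of $p$ and a divisor $0\le R\le\frac rqM$ such that
\begin{enumerate}
\item $\deg R\ge 2r+2-\#\Supp R$, and
\item $\deg R-\mult_PR\ge r$ for every $P\in\PP^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs $(r,R)$ with $r\mid q$, $0\le R\le\frac rqM$ and $f_R\in(x^r,y^r)$; one of them is $(q,M)$. Choose one with $d=\deg R$ minimal. As $R$ is nonzero with coefficients less than $r$, we have $r\ge p$. The form $g=f_R$ is not a $p$-th power, since otherwise $(r/p,R/p)$ would be a smaller pair. Note that the ideal $(x^r,y^r)$ is preserved by linear changes of coordinates.

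For (1), choose coordinates with $y\nmid g$, and write $g=ux^r+vy^r$ with $u,v$ forms of degree $d-r$. They are coprime by minimality. Now set $y=1$ and consider
\[
ug'-u'g=uv'-u'v.
\]
If this polynomial were zero, coprimality would give $u'=v'=0$, so $g'=0$ and $g$ would be a $p$-th power. The left side shows that it has at least $d-\#\Supp R$ zeros, counted with multiplicity. The right side shows that its degree is at most $2(d-r)-2$. This gives (1).

For (2), choose coordinates with $P=\{y=0\}$ and let $a=\mult_PR$. The monomial $x^{d-a}y^a$ occurs in $g$, so it lies in $(x^r,y^r)$. Since $a<r$, we get $d-a\ge r$.
\end{proof}

\begin{proposition}\label{p_line}
For every sparse set $\Lambda\subseteq[0,1]\cap\QQ$ there is a constant $p_0$ such that the following holds for $p>p_0$. Let $\Theta$ be a $\QQ$-divisor on $\PP^1$ with coefficients in $\Lambda\cap[0,1)$ and $\deg\Theta<2$, and let $T\ge0$ be a divisor. Then for all $q\gg0$ there is a section $\tau$ satisfying \eqref{e_tau} with $M=\lfloor q\Theta\rfloor+T$.
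\end{proposition}

\begin{proof}
Suppose that $f_{\lfloor q\Theta\rfloor+T}\in(x^q,y^q)$ for infinitely many $q$. We must bound $p$ in terms of $\Lambda$. For each large such $q$, Lemma \ref{l_wronskian} gives $r\ge p$ and $R\le r(\Theta+\frac1qT)$, and by (1),
\[
r\big(2-\deg\Theta-\tfrac1q\deg T\big)\le\#\Supp(\Theta+T).
\]
So $r$ stays bounded as $q$ grows. Since $R$ is integral, it follows that $R\le\lfloor r\Theta\rfloor$ once $q$ is large enough. Write $\Theta=\sum_{i=1}^\ell\theta_iP_i$ with distinct $P_i$ and $\theta_1\ge\dots\ge\theta_\ell>0$. Then (1) and (2) give
\begin{equation}\label{e_two}
\sum_{i=1}^\ell\lfloor r\theta_i\rfloor\ge2r+2-\ell
\qquad\text{and}\qquad
\sum_{i=2}^\ell\lfloor r\theta_i\rfloor\ge r.
\end{equation}
The first inequality yields
\begin{equation}\label{e_bound}
p\le r\le\frac{\ell-2}{2-\deg\Theta},
\end{equation}
and in particular $\ell\ge3$. The second yields $s:=\theta_2+\dots+\theta_\ell\ge1$.

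Fix $\varepsilon>0$ with $\Lambda\cap(0,\varepsilon)=\emptyset$. Then $\ell<2/\varepsilon$ and $2\theta_2+\varepsilon<2$. As $\Lambda$ is sparse, the tuple $(\theta_2,\dots,\theta_\ell)$ belongs to a finite set depending only on $\Lambda$. If $s=1$, the second inequality of \eqref{e_two} forces $r\theta_2\in\ZZ$, so $p$ divides the denominator of $\theta_2$. If $s>1$, then $\theta_1<2-s<1$ also belongs to a finite set, and \eqref{e_bound} bounds $p$.
\end{proof}

\begin{example}[Standard coefficients, cf.\ \cite{Wat91}]\label{ex_standard}
For $\Lambda=D(\emptyset)$ one can take $p_0=5$. In the proof above we then have $\ell=3$ and $\theta_i=1-1/m_i$ with $\sum1/m_i>1$. If $m_2=m_3=2$, then $s=1$ and $p=2$. Otherwise all $m_i\le5$. If $p>5$, no $m_i$ divides $r$, so $\lfloor r\theta_i\rfloor\le r-(r+1)/m_i$. Summing gives $\sum\lfloor r\theta_i\rfloor<2r-1$, contrary to \eqref{e_two}.
\end{example}

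\section{From the line to the surface}\label{s_surface}

Let $(X,B)$ be a klt surface pair with coefficients in a set $\Gamma\subseteq[0,1]\cap\QQ$, and let $z\in X$ be a closed point. Replace $X$ by a small affine neighbourhood of $z$. Take a log resolution $\pi\colon Y\to X$ which is an isomorphism away from $z$ and such that $\pi^{-1}(z)$ is a union of curves $E_0,\dots,E_n$, with $n\ge 0$. If $B_Y$ is the strict transform of $B$, then
\begin{equation}\label{e_disc}
K_Y+B_Y+\sum_{i=0}^nE_i=\pi^*(K_X+B)+\sum_{i=0}^na_iE_i,\qquad a_i>0.
\end{equation}

Define $c_i\in\QQ$ by requiring $(\sum c_iE_i)\cdot E_j=-1$ for all $j$. Lemma \ref{l_neg} gives $c_i\ge 0$. In fact $c_i>0$, because an effective $\QQ$-divisor contains every curve on which it is negative. Number the curves so that $a_0/c_0$ is the least of the ratios $a_i/c_i$; ties do not matter. Put
\[
E=E_0\qquad\text{and}\qquad A=\frac{a_0}{c_0}\sum_{i=0}^n c_iE_i\le\sum_{i=0}^n a_iE_i.
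\]

For a $\QQ$-divisor $M$ on $Y$, let $M^*$ be the unique $\QQ$-divisor which differs from $M$ only along $E_1,\dots,E_n$ and has degree zero on each of these curves. This is Mumford's numerical pull-back \cite{Mum61}. The map $M\mapsto M^*$ is linear and kills $E_1,\dots,E_n$. By Lemma \ref{l_neg}, it preserves effectivity. Define $\Delta$ and $\Theta$ by
\[
K_Y+E+\Delta=(K_Y+E+B_Y)^*\qquad\text{and}\qquad\Theta=\Delta|_E.
\]
Thus $\Delta=B_Y+\sum_{i\ge1}\delta_iE_i$, where some $\delta_i$ may be negative.

In the language of \cite{Xu14,CGS16}, the curve $E$ is a Koll\'ar component and $\Theta$ is the different on it. We will not need this, nor the existence of a contraction of $E_1,\dots,E_n$.

\begin{lemma}\label{l_curve}
We have $(K_Y+E+\Delta)\cdot E<0$, and all coefficients of $\Delta$ are less than $1$.
\end{lemma}

\begin{proof}
Since $A^*=a_0E^*$, applying $*$ to \eqref{e_disc} gives
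\[
K_Y+E+\Delta=\pi^*(K_X+B)+A^*.
\]
The degree of this divisor on $E$ is $a_0E^*\cdot E=a_0(E^*)^2<0$. Subtracting the equation from \eqref{e_disc}, we find
\[
\sum_{i\ge1}(1-\delta_i)E_i=\sum_{i\ge0}a_iE_i-A^*\ge A-A^*.
\]
Now $A-A^*$ is supported on $E_1,\dots,E_n$ and is negative on each of them. By Lemma \ref{l_neg} it is effective, and so it contains each of them. Hence $\delta_i<1$. The coefficients of $B_Y$ are less than $1$ because $(X,B)$ is klt.
\end{proof}

The next lemma is Shokurov's formula for the different \cite[\S3]{Sho92}. We derive it from Lemma \ref{l_van}, with no information about the dual graph.

\begin{lemma}\label{l_coeff}
The coefficients of $\Theta$ lie in $D(\Gamma)\cap[0,1)$.
\end{lemma}

\begin{proof}
Let $P\in\Supp\Theta$. As $\pi$ is a log resolution, exactly one component $C$ of $\Delta$ passes through $P$, and the coefficient of $\Theta$ at $P$ is $\theta=\mult_C\Delta<1$. If $C$ is a component of $B_Y$, then $\theta\in\Gamma\subseteq D(\Gamma)$. So assume that $C$ is one of $E_1,\dots,E_n$.

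As $M$ runs over all (integral) divisors on $Y$, the numbers $\mult_CM^*$ form a group. They have bounded denominators by Cramer's rule, so their image in $\QQ/\ZZ$ is $\frac1m\ZZ/\ZZ$ for some $m\ge1$. Put
\[
\Delta_0=(K_Y+E)^*-(K_Y+E)\qquad\text{and}\qquad\theta_0=\mult_C\Delta_0\in\tfrac1m\ZZ.
\]
Write $B_Y=\sum b_jB_j$ with $B_j$ prime. Then $\Delta=\Delta_0+\sum b_jB_j^*$ and $B_j^*\ge0$, so
\[
\theta=\theta_0+\frac1m\sum n_jb_j\qquad\text{for some integers }n_j\ge0.
\]
It suffices to show that $\theta_0\ge1-\frac1m$. For then $\theta<1$ forces $\theta_0=1-\frac1m$ and $\sum n_jb_j<1$, so that $\theta\in D(\Gamma)$.

Choose a divisor $M$ such that $N=M^*$ has $\mult_CN\equiv\frac1m\pmod\ZZ$. Then $W=\lceil N\rceil-N$ is supported on $E_1,\dots,E_n$, and $\mult_CW=1-\frac1m$. Subtracting a large and divisible multiple of $E$ from $M$ leaves $W$ unchanged and makes $N\cdot E$ as large as we like. So we may assume that $N$ is $\pi$-nef and that $\cO_E(K_Y+E+\lceil N\rceil)$ has a section not vanishing at $P$. By Lemma \ref{l_van}, there is an effective divisor
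\[
H\sim K_Y+E+\lceil N\rceil=(K_Y+E+M)^*+W-\Delta_0
\]
which misses $P$, and hence does not contain $C$. The formula shows that $H+\Delta_0-W$ has degree zero on $E_1,\dots,E_n$, so it equals $H^*$ and is effective. Its coefficient along $C$ is $\theta_0-(1-\frac1m)$, which is therefore nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
The set $\Gamma=D(I)$ is sparse, and hence so is $\Lambda=D(\Gamma)$. Let $p_0$ be the constant of Proposition \ref{p_line} for $\Lambda$, and assume $p>p_0$. Fix a closed point $z\in X$ and keep the notation above. By Lemmas \ref{l_curve} and \ref{l_coeff}, we have $\deg(K_E+\Theta)<0$ and $\Theta\ge0$. Thus $E\cong\PP^1$ and $\deg\Theta<2$, and Proposition \ref{p_line} applies to $\Theta$.

Given a divisor $G\ge0$ on $X$, let $S$ be the strict transform of $G+\lceil B\rceil$, and put
\[
N=-q(K_Y+E+\Delta)-S^*\qquad\text{and}\qquad Z=\lfloor q\Delta+S^*\rfloor.
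\]
Then
\[
K_Y+E+\lceil N\rceil=(1-q)(K_Y+E)-Z.
\]
The divisor $Z$ does not contain $E$, and $Z|_E\le\lfloor q\Theta\rfloor+T$, where $T=\lceil S^*\rceil|_E\ge0$ does not depend on $q$. So for $q\gg0$, Proposition \ref{p_line} gives
\[
\tau\in H^0(E,(1-q)K_E-Z|_E)\qquad\text{with}\qquad\phi_\tau(1)=1.
\]
Moreover, $N$ has degree zero on $E_1,\dots,E_n$, and positive degree on $E$ for $q\gg0$. By Lemma \ref{l_van}, the section $\tau$ extends to
\[
\sigma\in H^0(Y,(1-q)(K_Y+E)-Z).
\]
Since $\pi_*Z=\lfloor qB\rfloor+\lceil B\rceil+G\ge\lceil(q-1)B\rceil+G$, on $X$ this section defines a map
\[
\phi_\sigma\colon F^e_*\cO_X(\lceil(q-1)B\rceil+G)\to\cO_X.
\]

It remains to evaluate the regular function $\phi_\sigma(1)$ at $z$. Choose coordinates $w,t$ on $Y$ at a point of $E\setminus\Supp Z$, with $E=\{w=0\}$. There we can write
\[
\sigma=w^{q-1}\Big(\sum_{0\le i,j<q}h_{ij}^q\,w^it^j\Big)(dw\wedge dt)^{1-q},
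\qquad
\tau=\Big(\sum_{0\le j<q}(h_{0j}|_E)^q\,t^j\Big)(dt)^{1-q},
\]
with $h_{ij}$ regular. By \eqref{e_trace}, we have $\phi_\sigma(1)=h_{0,q-1}$, and its restriction to $E$ is $\phi_\tau(1)=1$. As $\pi(E)=\{z\}$, the function $\phi_\sigma(1)$ takes the value $1$ at $z$. Since $z$ and $G$ were arbitrary, $(X,B)$ is strongly $F$-regular by \S\ref{ss_frob}.
\end{proof}

\begin{remark}\label{r_five}
Let $\Gamma=D(\emptyset)=\{1-1/m\mid m\ge1\}$. A sum of elements of $\Gamma$ which is less than $1$ has at most one nonzero term, so $D(\Gamma)\cap[0,1)=\Gamma$. By Example \ref{ex_standard}, Theorem \ref{t_main} holds with $p_0=5$ for $I=\emptyset$.
\end{remark}

\end{document}
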